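\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\QED}{\hfill $\Box$\medskip}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\flux}{\operatorname{flux}}

\title{Moser's Theorem for Self-Dual Harmonic 2-forms:\\ the Converse and the Sharp Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Honda showed that a family of transversely vanishing self-dual harmonic 2-forms is symplectically trivial away from its zero circles if its relative cohomology class is constant. We prove the converse. In fact, every symplectomorphism between complements of zero circles preserves the relative class, however it behaves near the circles. We then decide, for each $1\le k\le\infty$, when a family can be trivialized by $C^k$-diffeomorphisms, and we classify generic zero circles up to $C^k$-diffeomorphism by an explicit normal form.
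\end{abstract}

\section{Introduction}

This paper determines when a family of self-dual harmonic 2-forms can be trivialized by an isotopy, and how regular the isotopy can be along the zero set. Let $M$ be a closed, connected, oriented 4-manifold. A 2-form $\omega$ is {\em near-symplectic} if, for some metric, it is self-dual, harmonic, and transverse to the zero section of $\Lambda^+$. Its zero set $C$ is a finite union of circles, and $(M-C,\omega)$ is an open symplectic manifold. We write $r$ for the distance to $C$, and $[\omega]$ for the class of $\omega$ in
$$H^2(M,C;\R)=H^2_c(M-C;\R).$$

A {\em family} is a smooth path $\omega_t$, $t\in[0,1]$, of near-symplectic forms. Its zero sets move by an isotopy, so we take them to be a fixed set $C$. A {\em trivialization} is a path of homeomorphisms $\phi_t$ of $(M,C)$, with $\phi_0=id$, which restricts to a smooth isotopy of $M-C$ satisfying $\phi_t^*\omega_t=\omega_0$. It is of class $C^k$ if it is a continuous path of $C^k$-diffeomorphisms of $M$. It is of class $C^{k,1}$ if, in addition, the $k$-th derivatives of $\phi_t^{\pm1}$ are Lipschitz.

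Honda's version of Moser's theorem \cite[Theorem 2]{H} says that a family with constant $[\omega_t]$ has a trivialization. The 1997 preprint states that this trivialization is $C^1$. The underlying estimate gives Lipschitz control, which is what is used in \cite{ADK,P}, and Perutz \cite{P} notes that one gets no more in general. Vera \cite{V} carried the argument to higher dimensions. Cardona and Kepplinger \cite{CK} recently proved an analogue for contact forms with zeros, and found an obstruction to $C^1$ regularity in that setting. These stability theorems give sufficient conditions. We give conditions which are necessary and sufficient.

Along $C$ the derivative of $\omega$ is a traceless symmetric $3\times3$ matrix. Call a zero circle {\em simple} if the eigenvalues are distinct at each of its points, and call $\omega$ simple if all its zero circles are. This is an open and dense condition. We will show that near a simple circle there are smooth coordinates $(\theta,x)$ in which
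$$\omega=d\theta\wedge dq+d\big(\det(v,x,dx)\big),\qquad v=A(\theta,q)x+b(\theta,q),$$
where $q=\frac12(x_1^2+x_2^2-x_3^2)$, and $A$ is a traceless diagonal matrix whose last entry depends only on $q$. Let $I_k$ be the $k$-jet of $v$ along the circle, taken modulo the shifts $\theta\mapsto\theta+g(q)$ and four sign changes (see Section 5).

\begin{thm}\label{main}
Let $\omega_t$ be a family with zero set $C$, and let $1\le k\le\infty$.

\smallskip\noindent
{\rm(I)} The following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $[\omega_t]\in H^2(M,C;\R)$ is constant;
\item[{\rm(b)}] the family has a bi-Lipschitz trivialization;
\item[{\rm(c)}] the open manifolds $(M-C,\omega_t)$ are all symplectomorphic;
\item[{\rm(d)}] they fall into countably many symplectomorphism classes.
\end{itemize}

\noindent
{\rm(II)} The family has a $C^k$ trivialization if and only if it satisfies {\rm(a)} and the following condition on jets along $C$:
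\begin{itemize}
\item[$(J_k)$] there is a continuous path of $C^k$ embeddings $\psi_t$ of a neighborhood of $C$, with $\psi_0=id$ and $\psi_t(C)=C$, such that $\psi_t^*\omega_t-\omega_0=o(r^k)$.
\end{itemize}

\noindent
{\rm(III)} Suppose that $\omega_0$ is simple. Then $(J_k)$ holds if and only if every $\omega_t$ is simple and the invariant $I_k$ of each zero circle is constant. If this and {\rm(a)} hold and $k<\infty$, there is a $C^{k,1}$ trivialization.
\end{thm}

For $k=\infty$, both $o(r^k)$ and $O(r^{k+1})$ mean vanishing to infinite order.

\medskip\noindent
{\bf Note:} The implication (a)$\Rightarrow$(b) is Honda's. Its converse is elementary, but (c)$\Rightarrow$(a) is not, because nothing is assumed about the symplectomorphisms near $C$. Our proof uses Seiberg--Witten theory on homotopy $K3$ surfaces, although there is no hypothesis on the invariants of $M$. Parts (I) and (II) hold for all families. For circles which are not simple we do not reduce $(J_k)$ to a list of invariants.

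\medskip
The paper is arranged as follows. Section 2 recalls the local structure and Honda's estimate. In Section 3 we show that $[\omega]$ is an invariant of the symplectic manifold $M-C$ (Theorem \ref{rigid}) and deduce (I). Section 4 proves (II). Section 5 contains the classification of simple circles (Theorem \ref{normal}). In the last section we prove (III), and show that no two of the regularity classes $C^{k,1}$ give the same notion of triviality.

\section{Zero circles and the relative class}

The material of this section is essentially contained in \cite{H,T1,P}. A closed 2-form is near-symplectic exactly when $\omega^2>0$ wherever $\omega\ne0$, and at each zero the image of $\nabla\omega$ is a 3-dimensional space on which the wedge square is positive definite (see \cite[Proposition 1]{ADK}). This image is $\Lambda^+$, so $\nabla\omega$ determines the conformal structure along $C$.

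Let $Z$ be a zero circle, and scale the metric so that $Z$ has length 1. An oriented orthonormal normal frame gives coordinates $(\theta,x)\in\R/\Z\times D^3$, with $r=|x|$, in which
\begin{equation}\label{lin}
\omega=\sum_{i,j}L_{ij}(\theta)x_j\beta_i+O(r^2).
\end{equation}
Here $\beta_1=d\theta\wedge dx_1+dx_2\wedge dx_3$, and $\beta_2,\beta_3$ are obtained by cyclic permutation. The matrix $L$ is symmetric, traceless and invertible. We orient $Z$ so that its eigenvalues satisfy $l_1\ge l_2>0>l_3$. This orientation, the bundle $(TZ)^\perp$, the eigenspaces and the ratios of the eigenvalues depend only on $\nabla\omega$ along $Z$. The circle is {\em untwisted} if the eigenline of $l_3$ is orientable, and {\em twisted} otherwise. These are Honda's types (A) and (B).

Throughout, $\chi$ denotes a cutoff function which equals 1 near the circles under consideration and has small support. For a loop $S(\theta)$ of traceless symmetric matrices, adding
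$$d\Big(\chi\big(-\tfrac12\langle Sx,x\rangle\,d\theta+\tfrac13\det(Sx,x,dx)\big)\Big)$$
to $\omega$ changes $L$ to $L+S$. Double eigenvalues occur in codimension 2, so simple forms are open and dense among near-symplectic forms.

Let $\cH$ be the radial homotopy operator of a tubular neighborhood of $C$. A closed 2-form $\tau$ satisfies $\tau=d\cH\tau$ there, and $\cH$ raises the order of vanishing along $C$ by one. We put $\lambda=\cH\omega=O(r^2)$. The class $[\omega]\in H^2_c(M-C;\R)$ is represented by $\omega-d(\chi\lambda)$. If $[\omega_t]$ is constant, then $\dot\omega_t-d(\chi\dot\lambda_t)$ has primitives supported in a fixed compact subset of $M-C$ and smooth in $t$. So there is a smooth path of 1-forms $\eta_t$ on $M$ with
\begin{equation}\label{eta}
d\eta_t=\dot\omega_t,\qquad \eta_t=\dot\lambda_t\ \mbox{ near }C.
\end{equation}

\begin{lemma}\label{est}
Let $0\le k\le\infty$, and let $\omega_t$ be a family with $\omega_t-\omega_0=O(r^{k+1})$. (For $k=0$ this is automatic.) Then there is a $C^{k,1}$ trivialization near $C$ which is the identity on $C$; for this the forms need only be defined near $C$. If $[\omega_t]$ is constant, there is such a trivialization on $M$. For $k=\infty$ it is smooth in all variables, including auxiliary parameters.
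\end{lemma}

\Pf The Pfaffian of $\omega_t$ is comparable to $r^2$, so $D^j(\omega_t^{-1})=O(r^{-1-j})$. Also $D^j\dot\lambda_t=O(r^{k+2-j})$. Hence the solution of $i_{X_t}\omega_t=-\dot\lambda_t$ satisfies $D^jX_t=O(r^{k+1-j})$. It extends by zero to a $C^{k,1}$ vector field, which is smooth when $k=\infty$. Its flow is the local trivialization. For the global one, use $\eta_t$ in place of $\dot\lambda_t$. \QED

\begin{lemma}[Honda]\label{loc}
Any two untwisted circles have neighborhoods related by a bi-Lipschitz homeomorphism which preserves the orientations of the circles and is a symplectomorphism away from them.
\end{lemma}

\Pf Choose both frames with third vector in the negative eigenline. Both matrices $L$ then consist of a positive definite $2\times2$ block and a negative $1\times1$ block. So the segment joining the two forms is near-symplectic near the circle, and Lemma \ref{est} applies with $k=0$. \QED

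\section{Symplectomorphisms of the ends}

Let $Z$ and $Z'$ be zero circles of forms $\omega$ and $\omega'$, which need only be defined near them. An {\em end map} from $Z$ to $Z'$ is the germ of a symplectomorphism $\phi:U-Z\to U'-Z'$, where $U,U'$ are open neighborhoods, such that $p\to Z$ if and only if $\phi(p)\to Z'$. End maps can be composed and inverted. Inclusions of punctured tubular neighborhoods are homotopy equivalences, so an end map induces a homotopy equivalence of $S^1\times S^2$. The form $\phi^*\lambda'-\lambda$ is closed, and we define
$$\flux(\phi)=\int_\gamma(\phi^*\lambda'-\lambda),$$
where $\gamma$ is an oriented parallel copy of $Z$. If $\phi$ is Lipschitz, we see that $\flux(\phi)=0$ by letting $\gamma$ approach $Z$.

\begin{thm}\label{rigid}
{\rm(i)} Every end map has zero flux, and its two circles are both twisted or both untwisted.

{\rm(ii)} Let $(M,\omega)$ and $(M',\omega')$ be closed near-symplectic manifolds. Every symplectomorphism $\phi:M-C\to M'-C'$ satisfies $\phi^*[\omega']=[\omega]$ in $H^2_c(M-C;\R)$.
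\end{thm}

The idea is to reglue a zero circle in the $K3$ surface by high powers of an end map. A nonzero flux would then force a pseudoholomorphic curve to have negative area. Regluing near the zero set was used for another purpose by Taubes \cite{T2}.

A metric for which $\omega$ is self-dual determines an almost complex structure $J$ on $M-C$. Let $K$ be its canonical bundle; $c_1(K)$ depends only on the symplectic form. We use the following known results.

\begin{itemize}
\item[(F1)] The class $c_1(K)$ takes the value $\pm2$ on a sphere linking a zero circle \cite[Lemma 2.1]{T1}.

\item[(F2)] (Taubes \cite[Theorem 2.2]{T1}.) Let $(X,\omega)$ be closed and near-symplectic, with $b_2^+>1$. Suppose that a Spin$^c$ structure with determinant line bundle $\mathcal L$ has nonzero Seiberg--Witten invariant. Then there is a proper $J$-holomorphic subvariety $S\subset X-C$ with $\int_S\omega<\infty$, whose irreducible components $S_a$ carry positive integers $m_a$ such that $2\sum m_a[S_a]$ is Poincar\'e dual to $c_1(\mathcal L\otimes K)$ on $X-C$.

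\item[(F3)] (Morgan--Szab\'o \cite{MS}.) On a smooth closed 4-manifold homotopy equivalent to the $K3$ surface, the Spin$^c$ structure with trivial determinant has odd Seiberg--Witten invariant.

\item[(F4)] A near-symplectic form can be modified inside a ball so as to acquire two more untwisted circles \cite[Proposition 1.5 and Remark 1.9]{P}. On a closed connected manifold, the number of untwisted circles is congruent to $1-b_1+b_2^+$ modulo 2 (Gompf; see \cite[Theorem 1.8]{P}).
\end{itemize}

For a closed near-symplectic manifold, put
$$e(\omega)=\int_{M-C}c_1(K)\wedge\big(\omega-d(\chi\lambda)\big).$$
This is the pairing of $c_1(K)\in H^2(M-C)$ with $[\omega]\in H^2_c(M-C)$.

\begin{prop}\label{pos}
Every near-symplectic form $\omega$ on a homotopy $K3$ surface, oriented so that $b_2^+=3$, has $e(\omega)\ge0$.
\end{prop}

\Pf By (F2) and (F3),
$$e(\omega)=2\sum_a m_a\int_{S_a}\big(\omega-d(\chi\lambda)\big).$$
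Only finitely many $S_a$ meet the support of the integrand. By Stokes' theorem each integral is independent of $\chi$. Take $\chi=\chi_\epsilon$ supported in $\{r\le\epsilon\}$, with $|d\chi_\epsilon|\le c/\epsilon$. Since $\lambda=O(r^2)$ and $|\omega|$ is comparable to $r$, we have $|d(\chi_\epsilon\lambda)|\le c'|\omega|$ with $c'$ independent of $\epsilon$. On a $J$-holomorphic curve, $\omega$ restricts to $|\omega|/\sqrt2$ times the area form. Therefore
$$\Big|\int_{S_a}d(\chi_\epsilon\lambda)\Big|\le\sqrt2\,c'\int_{S_a\cap\{r\le\epsilon\}}\omega,$$
which tends to 0 because the energy is finite. So the integral over $S_a$ in the formula for $e(\omega)$ equals $\int_{S_a}\omega\ge0$. \QED

By (F4) we may fix a near-symplectic form $\Omega$ on the $K3$ surface $X$ with an untwisted circle $Z_0$. Let $\psi$ be an end map from a circle $Z$ to $Z_0$, and let $U$ be a small open tubular neighborhood of $Z$. Form
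$$X_\psi=(X-Z_0)\cup_\psi U$$
by identifying $p\in U-Z$ with $\psi(p)$. Since $p\to Z$ exactly when $\psi(p)\to Z_0$, this space is Hausdorff and compact. It is a smooth oriented manifold, and the forms on the two pieces define a near-symplectic form $\Omega_\psi$.

\begin{lemma}\label{k3}
$X_\psi$ is a homotopy $K3$ surface with $b_2^+=3$.
\end{lemma}

\Pf The manifold $W=X-Z_0=X_\psi-Z$ is the complement of a smooth circle in both $X$ and $X_\psi$. By general position, $\pi_1(X_\psi)=\pi_1(W)=\pi_1(X)=1$, and $H_2(W;\Z)$ maps onto the second homology of both manifolds. So both intersection forms are the quotient of the form on $H_2(W;\Z)$ by its radical. The Milnor--Whitehead theorem gives the claim. \QED

\noindent{\bf Proof: (Theorem \ref{rigid})} (i) First let $\phi$ be an end map from $Z_0$ to itself. It preserves $c_1(K)$, so by (F1) it acts trivially on $H^2(S^1\times S^2)$. It preserves the orientation and the end, so it acts trivially on $H^3$. By the cup product it acts trivially on $H^1$. Hence
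$$\flux(\phi^n)=n\flux(\phi)\qquad\mbox{for all }n\in\Z.$$

Let $\psi=\phi^n$. The complements of the zero sets in $X$ and in $X_\psi$ are the same symplectic manifold, so they have the same $c_1(K)$. To compute $e(\Omega_\psi)$ instead of $e(\Omega)$, we only have to replace the primitive $\lambda$ on the end at $Z_0$ by $(\psi^{-1})^*\lambda=\lambda+\alpha$. Here $\alpha$ is closed, with period $-\flux(\psi)$. By (F1),
$$e(\Omega_\psi)=e(\Omega)-\int c_1(K)\wedge d\chi\wedge\alpha=e(\Omega)\pm2n\flux(\phi),$$
with a sign independent of $n$. By Lemma \ref{k3} and Proposition \ref{pos}, this is nonnegative for every $n\in\Z$. Thus $\flux(\phi)=0$.

Now let $\phi$ be any end map. It lifts to an end map between the connected double covers of the two tubular neighborhoods. This doubles the flux and makes both circles untwisted. Composing with maps from Lemma \ref{loc}, which have zero flux, we obtain an end map from $Z_0$ to itself with flux $2\flux(\phi)$. So $\flux(\phi)=0$.

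If an end map related a twisted circle to an untwisted one, Lemma \ref{loc} would give an end map $\psi$ from a twisted circle to $Z_0$. Then $X_\psi$ would have the Betti numbers of $X$ and one untwisted circle fewer, contrary to (F4).

(ii) The ends of $M-C$ correspond to the components of $C$. So $\phi$ matches the components of $C$ with those of $C'$, and gives an end map at each. By (i), the 1-form $\mu=\phi^*(\chi'\lambda')-\chi\lambda$ is exact on a punctured neighborhood of $C$. It therefore differs from a compactly supported 1-form by an exact one. Since
$$\big(\omega-d(\chi\lambda)\big)-\phi^*\big(\omega'-d(\chi'\lambda')\big)=d\mu,$$
the two compactly supported classes agree. \QED

\noindent{\bf Proof: (Theorem \ref{main}(I))} Lemma \ref{est} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) is clear. Diffeomorphisms of $M-C$ act on $H_c^2(M-C;\R)$ through the countable group of automorphisms of $H^2(M,C;\Z)$. By Theorem \ref{rigid}, (d) implies that the continuous path $[\omega_t]$ has countable image. It is therefore constant. \QED

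In particular, the statement of Moser's classical theorem fails at {\em every} near-symplectic form that has a zero.

\begin{cor}
If $C\ne\emptyset$, then $\omega$ is the initial point of a family $\omega_t$ which is constant near $C$ and has constant class in $H^2(M;\R)$, but for which no two of the manifolds $(M-C,\omega_t)$ are symplectomorphic.
\end{cor}

\Pf Let $\chi$ be a cutoff at one circle, and put $\omega_t=\omega+\epsilon t\,d(\chi\,d\theta)$ with $\epsilon>0$ small. By (F1), $e(\omega_t)=e(\omega)\pm2\epsilon t$. By Theorem \ref{rigid}, $e$ is an invariant of the symplectic manifold $M-C$. \QED

\section{The Moser argument in class $C^k$}

\noindent{\bf Proof: (Theorem \ref{main}(II))} A $C^k$ trivialization gives $(J_k)$ at once, and gives (a) by (I). Conversely, assume (a) and $(J_k)$. We improve $\psi_t$, correct it to a trivialization near $C$, and extend it to $M$. Suppose first that $k<\infty$. The estimates below are uniform in $t$.

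\medskip
{\em Step 1.} In tubular coordinates write $\psi_t=id+u_t$. Let $\sum_{|\alpha|\le k}c_\alpha(t,\theta)x^\alpha$ be the Taylor polynomial of $u_t$ in $x$. Then $c_\alpha(t,\cdot)$ is a continuous path in $C^{k-|\alpha|}$. Choose $\rho\in C_c^\infty(\R)$ with integral 1 whose moments of orders $1,\dots,k$ vanish, and put $\rho_r(\theta)=r^{-1}\rho(\theta/r)$. Replace $u_t$ by the Whitney extension
$$\sum_{|\alpha|\le k}\big(\rho_r*c_\alpha(t,\cdot)\big)(\theta)\,x^\alpha .$$
Convolution with $\rho_r$ reproduces polynomials of degree at most $k$. Hence the difference between this function and the $k$-th Taylor polynomial of $u_t$ at $(\theta_0,0)$ has $i$-th derivatives $o(r^{k-i})$ at $(\theta_0,x)$, for $i\le k+1$. So the new $\psi_t$ is $C^k$, has the same $k$-jet along $C$, is smooth off $C$, and satisfies
\begin{equation}\label{wh}
D^{k+1}\psi_t=o(1/r).
\end{equation}
Next we mollify in $t$ on the dyadic shells $r\sim2^{-n}$ and patch by a partition of unity. We make the error and its first $n$ spatial derivatives smaller than $e^{-1/r}$ on the $n$-th shell. Then $\psi_t(p)$ is smooth in $(t,p)$ off $C$, and the previous properties persist. Since $\omega_t=O(r)$, we still have $\psi_t^*\omega_t-\omega_0=o(r^k)$.

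\medskip
{\em Step 2.} Put $\tau_t=\psi_t^*\omega_t-\omega_0$. In $D^k\tau_t$, each occurrence of $D^{k+1}\psi_t$ is multiplied by $\omega_t\circ\psi_t=O(r)$. By (\ref{wh}), $\tau_t$ is a continuous path of $C^k$ forms. It is $o(r^k)$, so its $k$-jet vanishes along $C$. Hence
$$D^j\cH\tau_t=o(r^{k+1-j}),\qquad j\le k.$$
Off $C$, the form $\cH\tau_t-(\psi_t^*\lambda_t-\lambda_0)$ is closed and $O(r^2)$, so it equals $df_t$ for a continuous path of $C^{k+1}$ functions $f_t$. Replace $f_t$ by a function smooth in $(t,p)$ off $C$, with error smaller than $e^{-1/r}$ in the spatial derivatives of order at most $k+1$. This gives a primitive $\zeta_t$ of $\tau_t$ which obeys the same estimates as $\cH\tau_t$ and is smooth in $(t,p)$ off $C$.

For $s\in[0,1]$ the Pfaffian of $\omega_0+s\tau_t$ is comparable to $r^2$ near $C$. So the solution of $i_X(\omega_0+s\tau_t)=-\zeta_t$ satisfies $D^jX=o(r^{k-j})$ for $j\le k$, and extends by zero to a $C^k$ vector field. Integrate it from $s=0$ to $s=1$ and compose with $\psi_t$. We obtain a continuous path of $C^k$ embeddings $\kappa_t$ of a neighborhood of $C$, smooth in $(t,p)$ off $C$, with $\kappa_t^*\omega_t=\omega_0$. Replacing $\kappa_t$ by $\kappa_t\kappa_0^{-1}$, we have $\kappa_0=id$.

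\medskip
{\em Step 3.} Let $Y_t$ be the vector field generating $\kappa_t$ off $C$. The form $i_{Y_t}\omega_t+\dot\lambda_t$ is closed, and its period at each circle is $\frac{d}{dt}\flux(\kappa_t)=0$. Write it as $dh_t$. With $\eta_t$ as in (\ref{eta}), define $X_t$ on $M-C$ by
$$i_{X_t}\omega_t=-\eta_t+d(\chi h_t).$$
Then $X_t=Y_t$ near $C$. So the trajectories which start near $C$ are those of $\kappa_t$, and no other trajectory can approach $C$. The flow of $X_t$ therefore exists for $t\in[0,1]$ and equals $\kappa_t$ near $C$. It is a $C^k$ trivialization.

For $k=\infty$ we omit the Whitney extension, and smooth $f_t$ in $t$ in the same way as $\psi_t$. All errors then vanish to infinite order along $C$, and the rest is unchanged. \QED

\section{Normal forms near simple circles}

Let $\Gamma$ be the group of the four diagonal $3\times3$ matrices with diagonal entries $\pm1$ and determinant 1. For $\varepsilon\in\Gamma$, let $N_\varepsilon$ be the quotient of $\R\times\R^3$ by $(\theta+1,x)\sim(\theta,\varepsilon x)$. Recall that $q=\frac12(x_1^2+x_2^2-x_3^2)$. An {\em admissible field} on $N_\varepsilon$ is a germ along $x=0$ of the form
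$$v=A(\theta,q)x+b(\theta,q),\qquad A=\mbox{diag}(a_1,a_2,a_3),$$
where $A$ and $b$ are smooth functions of two variables such that
\begin{itemize}
\item $a_1+a_2+a_3=0$, $\ A(\theta+1,q)=A(\theta,q)$ and $b(\theta+1,q)=\varepsilon b(\theta,q)$;
\item $a_1>a_2>0$ and $b=0$ when $q=0$.
\end{itemize}
It is {\em normal} if $a_3$ does not depend on $\theta$. Put
$$\omega_v=d\theta\wedge dq+d\big(\det(v,x,dx)\big).$$
Writing $A_0=A(\theta,0)$, the part of $\omega_v$ which is linear in $x$ is
\begin{equation}\label{sigma}
\sigma=d\theta\wedge dq+3\,i_{A_0x}(dx_1\wedge dx_2\wedge dx_3).
\end{equation}
Modulo $O(r^2)$, this is what becomes of (\ref{lin}) with $L=\mbox{diag}(l_1,l_2,l_3)$ when we take $\sqrt{|l_i|}\,x_i$ as new coordinates; the relation is $3a_i=l_i/\sqrt{|l_1l_2l_3|}$. This relation can be solved for the $l_i$. So $\omega_v$ is near-symplectic near $x=0$, its zero circle is simple, and the eigenlines are the coordinate axes.

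For normal fields $v,\tilde v$, write $v\sim_k\tilde v$ if they have the same $\varepsilon$ and
$$\tilde v(\theta+g(q),\delta x)=\delta\,v(\theta,x)+O(r^{k+1})$$
for some $\delta\in\Gamma$ and some smooth function $g$.

\begin{thm}\label{normal}
{\rm(i)} Near a simple circle, $\omega$ is smoothly diffeomorphic to $\omega_v$ for some normal field $v$. In a family, the diffeomorphism and $v$ can be chosen to be smooth in $t$.

{\rm(ii)} Let $v,\tilde v$ be normal and $1\le k\le\infty$. The following are equivalent:
\begin{itemize}
\item[{\rm(1)}] $v\sim_k\tilde v$;
\item[{\rm(2)}] there is a germ of $C^k$-diffeomorphism $\Phi$, taking one zero circle to the other, with $\Phi^*\omega_{\tilde v}=\omega_v$;
\item[{\rm(3)}] there is such a germ with $\Phi^*\omega_{\tilde v}=\omega_v+o(r^k)$.
\end{itemize}
\end{thm}

We define $I_k$ to be the $\sim_k$-class of $v$. Thus $I_k$ is a complete $C^k$ invariant of the germ of $\omega$ along a simple circle. Before dividing by the shifts and signs, each odd order contributes one arbitrary function of $\theta$ and one constant, and each even order contributes three arbitrary functions.

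Normal forms whose coefficients are functions of a given function go back to Vey \cite{Vey} and Fran\c{c}oise \cite{F}. Restricting a closed 2-form to its degeneracy hypersurface goes back to Martinet \cite{M}; see also \cite{D}. Here that hypersurface has no real points off $C$, and we work on its complexification.

\medskip
We begin with the linearized problem at a fixed value of $\theta$. So let $A_0=\mbox{diag}(a_1,a_2,a_3)$ in (\ref{sigma}) be constant. Then
$$\sigma^2=6P\,d\theta\wedge dx_1\wedge dx_2\wedge dx_3,\qquad P=dq(A_0x)=a_1x_1^2+a_2x_2^2-a_3x_3^2 .$$
Let $\cP_j$ be the space of homogeneous polynomials of degree $j$ in $x$, of dimension $p_j=\binom{j+2}{2}$. Let $\mathcal X_j$ and $\mathcal Z_j$ be the spaces of vector fields and of closed 2-forms on $\R^4$ with coefficients in $\cP_j$. Put
$$V_{2m}=\{q^mb:\ b\in\R^3\},\qquad V_{2m+1}=\{q^mBx:\ B\mbox{ traceless diagonal}\}.$$
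Define $X_f$ by $i_{X_f}\sigma=df$. Since $P\sigma^{-1}$ is linear in $x$, we have $X_{P^2G}\in\mathcal X_j$ for $G\in\cP_{j-2}$.

\begin{lemma}\label{alg}
For $j\ge2$, the map
$$T_j:\mathcal X_j\oplus V_j\to\mathcal Z_j,\qquad T_j(X,w)=d\big(i_X\sigma+\det(w,x,dx)\big),$$
is onto. Its kernel consists of the pairs $(X,0)$ with
$$X=X_{P^2G}+c\,q^{j/2}\partial_\theta,\qquad G\in\cP_{j-2},\ c\in\R,$$
where $c=0$ if $j$ is odd. The pair $(G,c)$ is determined by $X$.
\end{lemma}

\Pf These pairs lie in the kernel. Conversely, suppose that $T_j(X,w)=0$. Write $X=u_0\partial_\theta+u$, with $u$ tangent to $\R^3$, and $\nu=\det(w,x,dx)$. Then
$$u_0\,dq-dq(u)\,d\theta+3\det(A_0x,u,dx)+\nu=df$$
for some $f\in\cP_{j+2}$. In particular $dq(u)=0$. At a nonzero point of the complex cone $P=0$, both $A_0x$ and $u$ lie in the plane $\ker dq$, so $\det(A_0x,u,dx)$ is a multiple of $dq$. Thus
\begin{equation}\label{cone}
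(df-\nu)\wedge dq=0\quad\mbox{at every point of }\{P=0\}\subset\C^3 .
\end{equation}
Hence $\nu$ restricts to $df$ on the curve $E=\{P=0,\ q=1\}$.

The equations of $E$ define a line in the variables $x_i^2$. As the $a_i$ are distinct and nonzero, each $x_i^2$ is nonconstant on this line, and no two of them vanish together. Also $dP\wedge dq\ne0$ along $E$. In coordinates $z_i$ which are complex multiples of the $x_i$, we therefore have
$$E=\{z_i^2=s-e_i,\ \ i=1,2,3\},$$
with a parameter $s$ and distinct constants $e_i$. This curve is smooth. It is connected, because a loop around $e_i$ changes the sign of $z_i$ only.

For $I\subset\{1,2,3\}$ put $z_I=\prod_{i\in I}z_i$ and $Q_I=\prod_{i\in I}(s-e_i)$. Every polynomial function on $E$ is a sum of terms $z_Ih_I(s)$, which belong to distinct characters of the group of all sign changes. We have
$$d(z_Ih)=\big(Q_Ih'+\tfrac12Q_I'h\big)\,\frac{ds}{z_I}.$$
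If $I\neq\emptyset$ and $h\ne0$, the bracket has degree $\deg h+|I|-1$. So a sum of forms $R_I(s)\,ds/z_I$, with $|I|\ge2$ and $\deg R_I\le|I|-2$, is the differential of a polynomial only if every $R_I$ vanishes.

The form $\nu|_E$ is such a sum. If $w=q^mb$, it is a combination of
$$z_2\,dz_3-z_3\,dz_2=\tfrac12(e_3-e_2)\frac{ds}{z_2z_3}$$
and its cyclic permutations, with coefficients which are nonzero multiples of the components of $b$. So $b=0$. If $w=q^mBx$ with $B=\mbox{diag}(B_1,B_2,B_3)$, it is a nonzero multiple of
$$\sum_{\rm cyclic}(B_2-B_3)(s-e_2)(s-e_3)\,\frac{ds}{z_1z_2z_3}.$$
The coefficient of $s^2$ cancels, so the polynomial must vanish. Evaluating it at the $e_i$ shows that the $B_i$ are equal, and so $B=0$. In both cases $w=0$.

Now $f$ is a constant $c_0$ on $E$. If $j$ is odd, then $c_0=0$, since $f$ is odd and $E=-E$. By homogeneity and the irreducibility of $P$, we get $f=c_0q^{j/2+1}+Pf_1$. By (\ref{cone}), $f_1\,dP\wedge dq$ vanishes on the cone, so $P$ divides $f_1$. Thus $f=c_0q^{j/2+1}+P^2G$. This decomposition is unique, hence real, and $X=X_f$ has the stated form.

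Finally, $\dim\mathcal Z_j=4p_{j+1}-p_{j+2}$ by the Poincar\'e lemma. For either parity of $j$, the rank of $T_j$ is $4p_j+2-p_{j-2}$. These numbers are equal, because $4(p_{j+1}-p_j)=4j+8$ and $p_{j+2}-p_{j-2}=4j+6$. \QED

From now on $A_0$ depends on $\theta$. Then $T_j$ is a surjective map of vector bundles over the circle, and the $d$ in its definition becomes the exterior derivative $d_x$ in the variables $x$. Let $\omega$ have linear part $\sigma$. Let $\Phi$ and $\Psi$ be maps of the form $id+O(r^2)$ with $\Phi-\Psi=X+O(r^{j+1})$, where $X(\theta)\in\mathcal X_j$ and $j\ge2$. Counting degrees in $x$ gives
\begin{equation}\label{var}
\Phi^*\omega-\Psi^*\omega=d_x(i_X\sigma)+O(r^{j+1}).
\end{equation}
Likewise, for $w(\theta)\in V_j$,
\begin{equation}\label{var2}
\omega_{v+w}-\omega_v=d_x\det(w,x,dx)+O(r^{j+1}).
\end{equation}

\medskip
\noindent{\bf Proof: (Theorem \ref{normal})} (i) An oriented orthonormal frame of eigenvectors of $L$ has monodromy $\varepsilon\in\Gamma$. The rescaling described after (\ref{sigma}) identifies a neighborhood of the circle with one in $N_\varepsilon$, and gives $\omega=\omega_{A_0x}+O(r^2)$.

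Suppose that $\omega=\omega_v+\tau+O(r^{j+1})$, where $v$ is admissible and $\tau$ has degree $j\ge2$. Since $\omega$ is closed, $\tau(\theta)\in\mathcal Z_j$. Use a smooth right inverse of $T_j$ to solve $T_j(X,-w)=-\tau$. By (\ref{var}) and (\ref{var2}),
$$(id+X)^*\omega=\omega_{v+w}+O(r^{j+1}).$$
By induction and Borel's lemma, after a smooth change of coordinates $\omega$ agrees to infinite order with some $\omega_v$, with $v$ admissible. Lemma \ref{est} with $k=\infty$, applied to the segment between the two forms, makes them equal.

It remains to make $v$ normal. Let $F(\theta,p)=(\Theta,\rho^2p)$ be a germ along $p=0$ of an area-preserving map, where $\rho(\theta,p)>0$ is periodic and $\Theta(\theta+1,p)=\Theta(\theta,p)+1$. The map
$$(\theta,x)\mapsto\big(\Theta(\theta,q),\,\rho(\theta,q)x\big)$$
preserves $d\theta\wedge dq$. It pulls $\omega_v$ back to the form given by the data $\rho^3A\circ F$ and $\rho^2b\circ F$. So it replaces the function $H(\theta,p)=p\,|a_3(\theta,p)|^{2/3}$ by $H\circ F$. The circle $p=0$ is a regular level of $H$. Action-angle coordinates give an $F$ for which $H\circ F$ depends only on $p$, and then the new field is normal. Every step can be carried out smoothly in a parameter.

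\medskip
(ii) The map $(\theta,x)\mapsto(\theta+g(q),\delta x)$ pulls $\omega_{\tilde v}$ back to the form of the normal field $\delta\,\tilde v(\theta+g(q),\delta x)$. So (1)$\Rightarrow$(2) follows from Lemma \ref{est}, and (2)$\Rightarrow$(3) is trivial. Assume (3).

\medskip
{\em The first order.} Along the circle, $D\Phi$ relates $\nabla\omega_v$ to $\nabla\omega_{\tilde v}$. It therefore preserves the orientations, the normal space and the ordered eigenlines. So $\Phi=(h(\theta),\Delta(\theta)x)+o(r)$, with $h'>0$ and $\Delta$ diagonal of positive determinant. Comparing the terms $d\theta\wedge dq$ in (\ref{sigma}) gives $\Delta=(h')^{-1/2}\delta$ with a constant $\delta\in\Gamma$. In particular the two monodromies are equal. Comparing the other terms gives $A_0=(h')^{-3/2}\tilde A_0\circ h$. The last entries of $A_0$ and $\tilde A_0$ are constant, so $h'$ is constant, and $h'=1$. After a shift and a sign change, $\Phi$ has the 1-jet of the identity and $\tilde A_0=A_0$. This settles $k=1$.

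\medskip
{\em Jets of finite regularity.} For $k<\infty$ we compute in the Banach space of truncated Taylor expansions $\sum_{|\alpha|\le k}c_\alpha(\theta)x^\alpha$ with $c_\alpha\in C^{k-|\alpha|}$. The notation $O(r^j)$ now means that there are no terms of degree less than $j$. Expansions of maps $id+O(r^2)$ are composed, and act on expansions of 2-forms vanishing at $x=0$, by universal polynomial formulas. In these formulas, the $i$-th derivative of a coefficient of degree $n$ occurs only in terms of degree at least $n+i$. So the operations are continuous. Smooth coefficients are dense, so every identity which holds for smooth coefficients holds in general. Condition (3) says that $\Phi^*\omega_{\tilde v}=\omega_v$ in this space. For $k=\infty$ we use formal series with smooth coefficients.

\medskip
{\em The induction.} Let $2\le j\le k$, and suppose that
$$\Phi^*\omega_{\tilde v}=\omega_v,\qquad \Phi=id+X+O(r^{j+1}),\qquad \tilde v-v=O(r^j),$$
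with $X$ of degree $j$. Let $v_j,\tilde v_j\in V_j$ be the parts of degree $j$. By (\ref{var}) and (\ref{var2}), $T_j(X,\tilde v_j-v_j)=0$. Lemma \ref{alg} gives $\tilde v_j=v_j$ and
$$X=X_{P^2G}+c(\theta)\,q^{j/2}\partial_\theta .$$
Here $G$ and $c$ are $C^{k-j}$ in $\theta$, because $(G,c)\mapsto X$ is an injective map of smooth bundles. If $j=k$ we are done. If $j<k$, we must remove $X$.

Write $\omega_v^2=6\Pi\,d\theta\wedge dx_1\wedge dx_2\wedge dx_3$, so that $\Pi=P+O(r^3)$. The $\omega_v$-Hamiltonian vector field of $\Pi^2G$ is
$$Y=(\Pi\omega_v^{-1})(2G\,d\Pi+\Pi\,dG)=X_{P^2G}+O(r^{j+1}).$$
The tensor $\Pi\omega_v^{-1}$ is smooth and $O(r)$, and $\partial_\theta G$ enters only in degrees at least $j+1$. So $Y$ lies in our space of expansions. Its exponential is a finite sum in each degree. It preserves $\omega_v$ when $G$ is smooth, and hence always. Replacing $\Phi$ by $\Phi\circ\exp(-Y)$, we arrange that $G=0$. This completes the step when $j$ is odd.

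Let $j=2m$. We claim that $c$ is constant. Consider
$$\Psi(\theta,x)=\Big(\theta+cq^m,\ \Big(1-\frac{c'q^m}{2m+2}\Big)x\Big).$$
It satisfies $\Psi^*(d\theta\wedge dq)=(1+O(q^{2m}))\,d\theta\wedge dq$, and it transforms $\det(\tilde v,x,dx)$ by the rule found in (i). Therefore
$$\Psi^*\omega_{\tilde v}=\omega_{\tilde v}+d_x\det(w,x,dx)+O(r^{j+2}),\qquad
w=q^m\Big(cA_0'-\frac{3c'}{2m+2}A_0\Big)x\in V_{j+1}.$$
Also $\Phi-\Psi=\hat X+O(r^{j+2})$ with $\hat X$ of degree $j+1$. Since $j+1\le k$, (\ref{var}) and (\ref{var2}) give
$$T_{j+1}(\hat X,\ w+\tilde v_{j+1}-v_{j+1})=0 .$$
By Lemma \ref{alg}, $w=v_{j+1}-\tilde v_{j+1}$. Compare the last diagonal entries. On the right the entry is constant, because both fields are normal. On the left it is $-3c'a_3(0)/(2m+2)$, with $a_3(0)\ne0$. So $c'$ is constant. As $c$ is periodic, the claim follows.

Let $S$ be the shift $\theta\mapsto\theta+cq^m$. Replace $\Phi$ by $S^{-1}\Phi$ and $\tilde v$ by $\tilde v\circ S$. The new field is normal and differs from $\tilde v$ by $O(r^{j+1})$. This completes the step. The accumulated shifts give the function $g$ in (1), by Borel's lemma when $k=\infty$. \QED

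\section{Families of simple forms}

To pass from Theorem \ref{normal} to families, we need to choose the shifts smoothly in $t$.

\begin{lemma}\label{shift}
Let $v_t$ be a smooth path of normal fields with $v_t\sim_kv_0$ for every $t$. Then there is a smooth path of functions $g_t$, with $g_0=0$, such that
$$v_t(\theta,x)=v_0(\theta+g_t(q),x)+O(r^{k+1}).$$
\end{lemma}

\Pf The entries of $A$ and $b$ have period 2 in $\theta$. The $k$-jet of $v_t$ consists of their Fourier coefficients $F(t)\in\C[[q]]/(q^N)$. Here $N$ depends on the entry, and there is no truncation if $k=\infty$. By hypothesis there are real series $\hat g_t$, not necessarily continuous in $t$, such that each coefficient of frequency $n$ satisfies $F(t)=\pm e^{\pi in\hat g_t}F(0)$. The sign depends only on $t$ and the entry.

If all coefficients with $n\ne0$ vanish at $t=0$, put $g_t=0$. Otherwise choose such a coefficient with $F(0)=q^d\cdot(\mbox{unit})\neq0$ and $N-d$ maximal. (For $k=\infty$ any nonzero one will do.) The effect of a shift on the $k$-jet of $v_0$ depends only on the shift modulo $q^{N-d}$. Modulo $q^{N-d}$, the ratio $F(t)/F(0)=\pm e^{\pi in\hat g_t}$ is well defined, smooth in $t$, and equal to 1 at $t=0$. Taking a logarithm, we write it as $e^{\pi ing_t}$ with $g_t$ real, smooth in $t$, and $g_0=0$; we use Borel's lemma if $k=\infty$. Then $g_t-\hat g_t\in\frac1n\Z$ modulo $q^{N-d}$.

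In both cases the $k$-jet of $v_t(\theta-g_t(q),x)$ is continuous in $t$ and takes finitely many values. So it is constant. \QED

\noindent{\bf Proof: (Theorem \ref{main}(III))} If $(J_k)$ holds, then $\psi_t$ preserves the ratios of the eigenvalues, so every $\omega_t$ is simple. The invariants $I_k$ are constant by Theorem \ref{normal}(ii).

Conversely, suppose that every $\omega_t$ is simple and the invariants are constant. Theorem \ref{normal}(i) and Lemma \ref{shift} give a smooth path of embeddings $\psi_t$ near $C$, with $\psi_0=id$, $\psi_t(C)=C$ and $\psi_t^*\omega_t-\omega_0=O(r^{k+1})$. This proves $(J_k)$. Extend $\psi_t$ to a smooth isotopy of $(M,C)$. If (a) holds, then $[\psi_t^*\omega_t]$ is constant, and Lemma \ref{est} gives a $C^{k,1}$ trivialization. \QED

\begin{cor}\label{sharp}
Let $\omega$ be simple, with $C\ne\emptyset$, and let $0\le k<\infty$. Then $\omega$ is the initial point of a family which has a $C^{k,1}$ trivialization but no $C^{k+1}$ trivialization.
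\end{cor}

\Pf Write $\omega=\omega_v$ near one circle, with $v$ normal. The $(k+1)$-jets of the fields $g(q)\,\partial_\theta v$ form a finite-dimensional space. Choose a small smooth section $w(\theta)\in V_{k+1}$ outside this space, with last diagonal entry zero if $k+1$ is odd. Put
$$\omega_t=\omega+t\,d\big(\chi\det(w,x,dx)\big).$$
This family has constant relative class, and $\omega_t-\omega=O(r^{k+1})$. By Lemma \ref{est} it has a $C^{k,1}$ trivialization. Its normal fields at the chosen circle are $v+tw$. If it had a $C^{k+1}$ trivialization, then Theorem \ref{normal} and Lemma \ref{shift} would give $v+tw=v(\theta+g_t(q),x)+O(r^{k+2})$. Differentiating at $t=0$ contradicts the choice of $w$. \QED

\noindent
{\bf Remark:} The case $k=0$ shows that ``bi-Lipschitz'' in Theorem \ref{main}(I) cannot be replaced by ``$C^1$'' on any $M$ with $b_2^+>0$. Indeed, every such $M$ carries a near-symplectic form \cite[Proposition 1]{ADK}, and by (F4) and Section 2 it carries a simple one with $C\neq\emptyset$.

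\end{document}
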